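\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}

\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Hadwiger's theorem in pseudo-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every convex body in a pseudo-Euclidean space, a pseudosphere or a pseudohyperbolic space has intrinsic volumes and curvature measures in almost every position. As functions of the position, they depend continuously on the body in the Hausdorff metric. With this notion of continuity, Hadwiger's theorem holds in every signature and every curvature: the intrinsic volumes and their conjugates span all isometry invariant valuations. We also extend Federer's curvature measures to sets of positive reach in pseudo-Riemannian manifolds, for almost every metric.
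\end{abstract}

\thanks{{\it MSC classification}: 52B45, 53C65, 53C50}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

A function $\phi$ on convex bodies, that is, on non-empty compact convex sets, is a valuation if
\begin{equation}\label{eq_valuation}
\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\end{equation}
as soon as $K\cup L$ is convex. In Euclidean space, the intrinsic volumes $\mu_0,\ldots,\mu_n$ are defined on all convex bodies and are continuous in the Hausdorff metric. By Hadwiger's theorem they span the continuous, isometry invariant valuations. The corresponding statement for spheres and hyperbolic spaces was a long-standing problem, settled in 2026 by Knoerr \cite{knoerr_sphere,knoerr_hyperbolic}, Wang and Wu \cite{wang_wu} and H.~Fu \cite{hfu}; see also Lotz \cite{lotz}.

Federer \cite{federer} localized the intrinsic volumes to the Lipschitz-Killing curvature measures $\Lambda_k$ and extended them to sets of positive reach. These measures exist on any Riemannian manifold and obey Weyl's principle: isometric embeddings preserve them.

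For indefinite metrics, this picture seems to break down. Alesker and Faifman \cite{alesker_faifman} in the Lorentzian case, and Bernig and Faifman \cite{bernig_faifman} in general, proved that $\R^{p,q}$ with $pq>0$ carries no non-zero continuous invariant valuation of degree $1,\ldots,p+q-2$. They worked instead with generalized valuations, which are given by differential forms with distributional coefficients. Bernig, Faifman and Solanes \cite{bfs} constructed generalized valuations $\mu_k$ and generalized curvature measures $\Lambda_k$ on all pseudo-Riemannian manifolds. In \cite{bfs_uniqueness} they showed that the $\mu_k$ and $\bar\mu_k$ span the invariant generalized valuations of every isotropic space form.

Two features of the classical theory are missing from these results. First, $\mu_k$ and $\Lambda_k$ are evaluated on piecewise smooth sets whose normal cycle is transversal to the light cone (LC-transversal sets). Nothing is assigned to a general convex body, and Hausdorff approximation is not available. Second, the classification assumes a representation by differential forms, whereas Hadwiger assumes only additivity and continuity. The purpose of this paper is to recover both features.

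\subsection{Results}

The Riemannian formula for $\Lambda_k$ extends holomorphically to complex metrics with positive definite imaginary part, see Section \ref{subsec_complex}. This suggests the following definition.

\begin{Definition}
Let $g$ be a smooth field of quadratic forms on a manifold $M$. A compact set $A\subset M$ of positive reach is \emph{Wick regular} for $g$ if the limit
\begin{displaymath}
\Lambda_k^g(A,f):=\lim_{\epsilon\downarrow0}\Lambda_k^{g+\bi\epsilon P}(A,f)
\end{displaymath}
exists for all $k$, all $f\in C^\infty(M)$ and all Riemannian metrics $P$, and does not depend on $P$. In this case we put $\mu_k(A):=\Lambda^g_k(A,1)$. Otherwise we put $\mu_k(A):=0$.
\end{Definition}

Wick regular sets satisfy the Weyl principle and the Gauss-Bonnet theorem. They include the LC-transversal polyhedra, for which one recovers the measures of \cite{bfs}.

Let $n=p+q\geq1$. We consider two kinds of space forms $M$ of signature $(p,q)$, each an open subset of a homogeneous space $X$ of a larger group $\Gamma$.
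\begin{enumerate}
\item In the \emph{flat case}, $M=X=\R^{p,q}$, with quadratic form $Q_0$, and $\Gamma$ is the affine group.
\item In the \emph{curved case}, $M$ is the pseudosphere $\{Q_0=1\}\subset\R^{p+1,q}$, viewed as a subset of the sphere $X$ of rays in $\R^{n+1}$, and $\Gamma=\GL(n+1)$. A convex body in $X$ is the set of rays of a non-zero closed convex cone containing no line.
\end{enumerate}
Pseudohyperbolic spaces are pseudospheres with the sign of the metric reversed. All our statements carry over to them by Proposition \ref{prop_complex}. In particular, de Sitter and anti-de Sitter space are covered.

The \emph{positions} of a convex body $K\subset X$ are the bodies $\gamma K$, where $\gamma$ belongs to $\Gamma_K:=\{\gamma\in\Gamma:\gamma K\subset M\}$. Instead of moving the body, one may move the metric. Let $\Q_K$ be the open set of quadratic forms which have the signature of $Q_0$ and, in the curved case, are positive on $K$. Each $Q\in\Q_K$ defines a metric $g_Q$ of constant curvature near $K$. The map $\gamma\mapsto Q=\gamma^*Q_0$ is a submersion from $\Gamma_K$ onto $\Q_K$, and $(K,g_Q)$ is isometric to $\gamma K\subset M$.

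\begin{MainTheorem}\label{mainthm_existence}
Let $K\subset X$ be any convex body. Then $K$ is Wick regular for $g_Q$ for almost every $Q\in\Q_K$. For every smooth $f$ and every $s<\frac12$, the function
\begin{displaymath}
Q\mapsto\Lambda_k^{g_Q}(K,f)
\end{displaymath}
belongs to the Sobolev space $H^s_{\mathrm{loc}}(\Q_K)$. If $K_i\to K$ in the Hausdorff metric, then the corresponding functions converge in $H^s_{\mathrm{loc}}(\Q_K)$, in particular in $L^2_{\mathrm{loc}}$.
\end{MainTheorem}

For instance, the curvature measures of $K$ are the limits of those of any approximating polytopes, with no condition on the shape or causal type of the faces. Neither the words ``almost every'' nor the bound on $s$ can be improved. For a triangle in $\R^{1,1}$, the mass of $\Lambda_0$ at a vertex is a multiple of the logarithm of the cross ratio of the two edges and the two null lines. It has a logarithmic singularity where an edge becomes null.

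Our second theorem says that this kind of continuity characterizes the intrinsic volumes.

\begin{Definition}
A complex-valued function $\phi$ on the convex bodies in $M$ is a \emph{mean continuous valuation} if the following holds for convex bodies in $X$.
\begin{enumerate}
\item For each $K$, the function $\gamma\mapsto\phi(\gamma K)$ lies in $L^1_{\mathrm{loc}}(\Gamma_K)$.
\item If $K_i\to K$, then $\int_C|\phi(\gamma K_i)-\phi(\gamma K)|\,d\gamma\to0$ for each compact $C\subset\Gamma_K$.
\item If $K\cup L$ is convex, then \eqref{eq_valuation} holds for $\gamma K,\gamma L$ for almost every $\gamma\in\Gamma_{K\cup L}$.
\end{enumerate}
We say that $\phi$ is \emph{null} on $K$ if $\phi(\gamma K)=0$ for almost every $\gamma$. Two mean continuous valuations are identified if their difference is null on every $K$.
\end{Definition}

\begin{MainTheorem}[Hadwiger's theorem]\label{mainthm_hadwiger}
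The isometry invariant mean continuous valuations on $M$ are precisely the linear combinations of the intrinsic volumes and their complex conjugates. A basis is
\begin{align*}
&\mu_0,\ \mu_1,\bar\mu_1,\ \ldots,\ \mu_{n-1},\bar\mu_{n-1},\ \mu_n &&\text{if } pq>0,\\
&\mu_0,\mu_1,\ldots,\mu_n &&\text{if } pq=0.
\end{align*}
\end{MainTheorem}

Invariance always refers to the full isometry group. A continuous valuation is mean continuous, and it is null only if it is zero. For $pq=0$, the theorem therefore contains the Euclidean, spherical and hyperbolic Hadwiger theorems for convex bodies. For $pq>0$, it reaches the same list as \cite[Theorem C]{bfs_uniqueness}, with no differential forms in the hypothesis.

Our third theorem concerns arbitrary manifolds. Call a smooth family $(g_t)_{t\in T}$ of pseudo-Riemannian metrics, $T\subset\R^N$ open, \emph{ample} if at each point and for each $t$ the $1$-jets of the tensors $\partial g_t/\partial t_a$ span all $1$-jets of symmetric $2$-tensors. An example is $g_t=F_t^*g$, where $F_t$ is a family of diffeomorphisms whose generating vector fields span all $2$-jets.

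\begin{MainTheorem}\label{mainthm_reach}
Let $(g_t)_{t\in T}$ be an ample family on a manifold $M$, and let $A\subset M$ be compact and of positive reach. Then $A$ is Wick regular for $g_t$ for almost every $t$. For every smooth $f$ and $s<\frac12$, the function $t\mapsto\Lambda_k^{g_t}(A,f)$ lies in $H^s_{\mathrm{loc}}(T)$. It depends continuously on $A$ under Hausdorff convergence with reach bounded below in a fixed finite family of charts.
\end{MainTheorem}

Several ideas in the proofs come from earlier work. Boundary values of complex metrics were used for Crofton formulas in \cite{bfs_crofton} and for the Regge action in \cite{adp}. Our $L^2$-estimate follows the energy method for projection theorems of Kaufman \cite{kaufman} and Peres and Schlag \cite{peres_schlag}. For convex bodies this method alone leaves a divergent series, and the missing decay comes from Lemma \ref{lemma_factor}. In the proof of Theorem \ref{mainthm_hadwiger} we smooth a valuation over $\GL(n+1)$ and rescale it at a point, as Knoerr \cite{knoerr_sphere} does, following Alesker \cite{alesker}. The rescaled limits are controlled by Propositions \ref{prop_simple} and \ref{prop_zonoids}.

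\section{Preliminaries}

\subsection{Normal cycles}\label{subsec_normal}

The facts recalled here can be found in \cite{federer,rataj_zaehle}. Let $A\subset\R^n$ be compact and of positive reach. We write $N(A)$ for the cone over its normal cycle $\nc(A)$. It is the $n$-current of integration over the pairs $(x,\xi)$, where $x\in A$ and $\xi\neq0$ is an outer conormal at $x$. It has no boundary in $\{\xi\neq0\}$, annihilates the multiples of $\alpha=\sum\xi_a\,dx^a$, and is invariant under multiplication of $\xi$ by a smooth positive function. It is natural under diffeomorphisms, so that it makes sense on manifolds, and it is a valuation on convex bodies.

If $A_i\to A$ with reach bounded below, then $\nc(A_i)\to\nc(A)$ weakly, with bounded masses, and $1_{A_i}\to1_A$ in $L^1$.

Let $p_A$ be the nearest point map and let the reach be at least $R$. For each $s>0$, the part of $N(A)$ where $|\xi|<sR$ is the push-forward of $\{0<\mathrm{dist}(\cdot,A)<R\}$ under
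\begin{equation}\label{eq_parametrization}
y\mapsto\big(p_A(y),\,s(y-p_A(y))\big).
\end{equation}
For multi-indices with $|I|+|J|=n$, let $\tau_{IJ}$ be the measure $a\mapsto\int_{N(A)}a\,dx^I\wedge d\xi^J$.

\begin{Lemma}\label{lemma_density}
Let $s>0$.
\begin{enumerate}
\item If $A$ is convex, then $|\tau_{IJ}|\big(\R^n\times B(\xi_0,s)\big)\leq\vol(A+B(0,1))\,s^{|J|}$ for all $\xi_0$.
\item If $A$ has reach at least $R$, then $|\tau_{IJ}|\big(B(z,s)\cap\{|\xi|\leq2\}\big)\leq C(n,R)\,s^n$ for all $z\in\R^{2n}$.
\end{enumerate}
\end{Lemma}

\proof
For (1), use \eqref{eq_parametrization} with the given $s$. Both $p_A$ and $\mathrm{id}-p_A$ are $1$-Lipschitz, so the pull-back of $dx^I\wedge d\xi^J$ has density at most $s^{|J|}$. The relevant points $y$ lie in $A+B(\xi_0/s,1)$.

For (2), use \eqref{eq_parametrization} with parameter $4/R$. The map $p_A$ is $2$-Lipschitz within distance $R/2$ of $A$. Since $y=x+R\xi/4$, the relevant points $y$ lie in a ball of radius $Cs$.
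\endproof

\subsection{Curvature measures of complex metrics}\label{subsec_complex}

A \emph{complex metric} on an $n$-manifold is a tensor $G=g+\bi P$, with $g$ real symmetric and $P$ Riemannian. It is non-degenerate, and its inverse $G^*$ has negative definite imaginary part. We use the continuous branch of $\sqrt{\det G}$ which equals $e^{\bi\pi n/4}\sqrt{\det P}$ for $g=0$. At a real metric of signature $(p,q)$, its boundary value is $\bi^q|\det g|^{1/2}$.

Let $D$ be the Levi-Civita connection of $G$, with curvature forms $\Omega^{ac}$. Fix a smooth positive function $b(x)$, and on the cotangent bundle put
\begin{displaymath}
\eta=b\,G^*\xi,\qquad\sigma=G(\eta,\eta)=b^2G^*(\xi,\xi).
\end{displaymath}
For $m=n-k-2j\geq0$, define the $n$-form
\begin{multline*}
\Phi_{k,j}=\sqrt{\det G}\sum_{\pi\in S_n}\sgn(\pi)\,D\eta^{\pi_1}\cdots D\eta^{\pi_m}\,dx^{\pi_{m+1}}\cdots dx^{\pi_{m+k}}\\
\cdot\,\Omega^{\pi_{m+k+1}\pi_{m+k+2}}\cdots\Omega^{\pi_{n-1}\pi_n}.
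\end{multline*}
It is homogeneous of degree $m$ in $\xi$. We set
\begin{equation}\label{eq_definition}
\Lambda_k^G(A,f)=\sum_jc_{n,k,j}\int f\,e^{-\bi\sigma}\,\Phi_{k,j},
\end{equation}
where the integral is taken over $N(A)$ if $m\geq1$, and over $A$, placed in the zero section, if $m=0$. The integrals converge absolutely and do not depend on $b$.

For $m\geq1$, integration along the rays of $N(A)$ replaces one factor $D\eta$ by $\eta$, and $e^{-\bi\sigma}$ by a non-zero constant times $\sigma^{-m/2}$. The result is one of Chern's forms on the cosphere bundle. The Riemannian Lipschitz-Killing measures are universal linear combinations of these forms and of the term with $m=0$, see \cite{fu_wannerer}. We may therefore choose the constants $c_{n,k,j}$ such that $\Lambda_k^{\bi P}=e^{\bi\pi k/4}\Lambda_k^P$ for all Riemannian $P$. We put $\Lambda_k^G=0$ for $k>n$.

\begin{Proposition}\label{prop_complex}
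Let $G$ be a complex metric on $M$, and let $A$ be compact and of positive reach. Then
\begin{displaymath}
\Lambda_0^G(A,1)=\chi(A),\qquad\Lambda_n^G(A,f)=\int_Af\sqrt{\det G}\,dx,\qquad\Lambda_k^{-\bar G}(A,\bar f)=\bi^k\,\overline{\Lambda_k^G(A,f)}.
\end{displaymath}
If $A$ lies in a submanifold $M'$, then $\Lambda_k^G(A,f)=\Lambda_k^{G|_{M'}}(A,f|_{M'})$.
\end{Proposition}

\proof
For $G=\bi P$ these are Riemannian statements; the first is the Gauss-Bonnet theorem and the last is Weyl's principle. In general, $zg+\bi P$ is a complex metric near $A$ for $z$ in a strip around the real axis, and \eqref{eq_definition} is holomorphic in $z$. For small imaginary $z$, this metric is $\bi$ times a Riemannian one. The identity theorem gives the claims at $z=1$.
\endproof

These identities pass to the limit for Wick regular sets. Moreover, a set $A\subset M'$ is Wick regular for $g$ if and only if it is so for $g|_{M'}$, because a Riemannian metric on $M'$ extends to $M$ near $A$.

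The forms $\Phi_{k,j}$ are also defined for real non-degenerate metrics, using the boundary value of $\sqrt{\det G}$.

\begin{Lemma}\label{lemma_factor}
Let $m=n-k\geq1$, and let $w$ be the vector with components $\xi_a/(b|\xi|^2)$. On $\{\xi\neq0\}$ we have $\Phi_{k,0}\equiv d\sigma\wedge\beta$ modulo $\alpha$, where
\begin{displaymath}
\beta=\frac m2\sqrt{\det G}\sum_{\pi\in S_n}\sgn(\pi)\,w^{\pi_1}D\eta^{\pi_2}\cdots D\eta^{\pi_m}\,dx^{\pi_{m+1}}\cdots dx^{\pi_n}.
\end{displaymath}
\end{Lemma}

\proof
The claim is tensorial in the upper indices. At a given point, choose a basis whose first vector is $w$ and whose other vectors lie in $\ker\xi$. The first component of $dx$ is then $b\alpha$, and that of $D\eta$ is $G(\eta,D\eta)=\frac12d\sigma$. Modulo $\alpha$, the index $1$ must therefore sit on one of the $m$ factors $D\eta$.
\endproof

\subsection{Space forms in an affine chart}\label{subsec_chart}

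In the curved case, $\Gamma$ moves every convex body into the chart $x\mapsto\hat x=(1,x)$, $x\in\R^n$. We will always work in this chart. The metric $g_Q$ is the pull-back of $Q$ under $x\mapsto b\hat x$, where $b=Q(\hat x)^{-1/2}$. We use this function $b$ in Section \ref{subsec_complex}.

Put $\hat\xi=(-\xi\cdot x,\xi)$. Then $\hat\xi(\hat x)=0$ and $\hat\xi(d(b\hat x))=b\alpha$. Hence $\eta$ is the tangent vector $Q^{-1}\hat\xi$, and $D\eta$ is the tangential part of $Q^{-1}d\hat\xi$. Its product with $\partial_a(b\hat x)$ is $b\,d\xi_a-(\partial_ab)\alpha$. Thus
\begin{equation}\label{eq_chart}
\sigma=Q^{-1}(\hat\xi,\hat\xi),\qquad D\eta\equiv b\,g_Q^*\,d\xi\mod\alpha.
\end{equation}
In the flat case the same formulas hold with $b=1$ and $\hat\xi=\xi$. In both cases the curvature is constant, so that $\Phi_{k,j}$ is a constant multiple of $\Phi_{k+2j,0}$.

\section{Existence of curvature measures}

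We prove Theorems \ref{mainthm_existence} and \ref{mainthm_reach} together. The analytic ingredient is an estimate for oscillatory integrals, uniform in the amplitude.

\begin{Lemma}\label{lemma_oscillatory}
Let $\tau$ be a measure on a bounded Borel set $Y\subset\R^{2n}$, let $T\subset\R^N$ be open, and let $\sigma_t(z)$ be real and smooth in $(t,z)$. Let $0\leq d\leq n$. Suppose that a continuous function $\delta\geq0$ on $Y\times Y$ satisfies
\begin{gather*}
|\nabla_t(\sigma_t(z)-\sigma_t(z'))|\geq\delta(z,z'),\qquad|\partial_t^e(\sigma_t(z)-\sigma_t(z'))|\leq C_e\,\delta(z,z')\quad(|e|\geq1),\\
|\tau|(Y)\leq C_0,\qquad|\tau|\{z':\delta(z,z')\leq s\}\leq C_0s^d\quad(s>0).
\end{gather*}
For $\lambda\geq1$ put
\begin{displaymath}
M_\lambda(t)=\sup\left\{\left|\int a\,e^{-\bi\lambda\sigma_t}\,d\tau\right|:\|a\|_{C^{2n+1}(\R^{2n})}\leq1\right\}.
\end{displaymath}
Then $\|M_\lambda\|_{L^2(T')}\leq C\lambda^{-d/2}$ for each compact $T'\subset T$. The constant depends on $\tau$ only through $C_0$.
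\end{Lemma}

\proof
Take $0\leq\psi\in C_c^\infty(T)$ with $\psi=1$ on $T'$. Integrating by parts in $t$ gives
\begin{displaymath}
\left|\int\psi(t)\,e^{-\bi\lambda(\sigma_t(z)-\sigma_t(z'))}\,dt\right|\leq C(1+\lambda\delta(z,z'))^{-n-1}.
\end{displaymath}
Summing over the sets $\{\delta\leq2^j/\lambda\}$, $j\geq0$, we see that the integral of the right hand side against $|\tau|\otimes|\tau|$ is at most $C\lambda^{-d}$. Hence, for each fixed $a$ with $|a|\leq1$, the function $t\mapsto\int ae^{-\bi\lambda\sigma_t}d\tau$ has $L^2(T')$-norm at most $C\lambda^{-d/2}$.

Now cut off $a$ outside a neighborhood of $Y$ and expand it in a Fourier series on a large cube. This gives
\begin{displaymath}
M_\lambda(t)\leq C\sum_\zeta(1+|\zeta|)^{-2n-1}\left|\int e^{\bi\zeta\cdot z}e^{-\bi\lambda\sigma_t}\,d\tau\right|,
\end{displaymath}
where $\zeta$ runs over a lattice in $\R^{2n}$. The claim follows by the triangle inequality.
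\endproof

\proof[Proof of Theorems \ref{mainthm_existence} and \ref{mainthm_reach}]
For Theorem \ref{mainthm_existence}, which we call the convex case, write $A=K$, $t=Q^{-1}$ and $g_t=g_Q$, and take $b$ as in Section \ref{subsec_chart}. For Theorem \ref{mainthm_reach}, the ample case, take $b=1$. We may assume that $f$ has compact support in a chart, on which the metrics are defined, and that $t$ varies in a small closed ball $T'$. Let $\sigma_t$ be the function $\sigma$ of the real metric $g_t$. Put
\begin{displaymath}
d_J=|J|\ \text{ in the convex case},\qquad d_J=n\ \text{ in the ample case}.
\end{displaymath}

\emph{Step 1: the maximal functions.} Let $M^{IJ}_\lambda$ be the function of Lemma \ref{lemma_oscillatory} for the restriction of $\tau_{IJ}$ to $\{x\in\supp f,\ \frac12\leq|\xi|\leq2\}$. We claim that
\begin{equation}\label{eq_maximal}
\|M_\lambda^{IJ}\|_{L^2(T')}\leq C\lambda^{-d_J/2}.
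\end{equation}
In the convex case, $\sigma_t$ is linear in $t$ by \eqref{eq_chart}. We take
\begin{displaymath}
\delta=|\hat\xi\otimes\hat\xi-\hat\xi'\otimes\hat\xi'|\geq c\min(|\xi-\xi'|,|\xi+\xi'|)
\end{displaymath}
and apply Lemma \ref{lemma_density}(1).

In the ample case, the map $z=(x,\xi)\mapsto\nabla_t\sigma_t(z)$ is an immersion for $\xi\neq0$. Indeed, a vector $(\dot x,\dot\xi)$ in the kernel of its differential satisfies $(\partial_{\dot x}S)(\xi,\xi)+2S(\xi,\dot\xi)=0$ for every $1$-jet $S$ of a symmetric tensor, so it is zero. After cutting the domains of $z$ and $t$ into finitely many small pieces, we take $\delta=c|z-z'|$ and apply Lemma \ref{lemma_density}(2).

In both cases, the constant in \eqref{eq_maximal} is uniform along a convergent sequence of sets as in the theorems.

\emph{Step 2: dyadic pieces.} Let $G=g_t+\bi\epsilon P$, with $\epsilon\geq0$ small. The term with $m=0$ in \eqref{eq_definition} is smooth in $(t,\epsilon)$. Fix a term with $m\geq1$, and denote its form by $\Phi^\epsilon$. Choose a smooth partition of unity $1=\chi_0(\xi)+\sum_{l\geq1}\chi_1(2^{-l}\xi)$, with $\chi_0$ compactly supported and $\chi_1$ supported in $\{\frac12\leq|\xi|\leq2\}$. For $\epsilon>0$, it splits the integral into a sum $\sum_{l\geq0}T_l(t,\epsilon)$. Each $T_l$ is smooth up to $\epsilon=0$.

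Since $G^*=g_t^*-\bi\epsilon g_t^*Pg_t^*+O(\epsilon^2)$, we have $\sigma=\sigma_t-\bi\epsilon h$, where $h$ is smooth in all variables and $\mathrm{Re}\,h\geq c>0$ for $\frac12\leq|\xi|\leq2$. For $l\geq1$ and $\lambda=4^l$, a dilation of $\xi$ gives
\begin{displaymath}
T_l=\lambda^{m/2}\int_{N(A)}f\chi_1\,\mathcal E\,e^{-\bi\lambda\sigma_t}\,\Phi^\epsilon,\qquad\mathcal E=e^{-\lambda\epsilon h}.
\end{displaymath}
For each $e\geq0$, the functions $(\lambda\epsilon)^e\mathcal E$ are bounded in $C^\infty$ in the variables $(t,x,\xi)$, uniformly in $\lambda$ and $\epsilon$. We claim that
\begin{equation}\label{eq_representation}
T_l(t,\epsilon)=\lambda^{-1/2}\sum_{I,J}\lambda^{d_J/2}\int a_{IJ}\,e^{-\bi\lambda\sigma_t}\,d\tau_{IJ},
\end{equation}
with amplitudes $a_{IJ}$ which are supported in $\supp(f\chi_1)$ and bounded in the same sense.

Consider first the ample case. If $m<n$, there is nothing to prove. If $m=n$, the difference $\Phi^\epsilon-\Phi^0$ carries a factor $\epsilon=\lambda^{-1}(\lambda\epsilon)$, which suffices. By Lemma \ref{lemma_factor} and Stokes' theorem, the contribution of $\Phi^0$ is
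\begin{equation}\label{eq_stokes}
\lambda^{m/2}\int_{N(A)}f\chi_1\mathcal E\,e^{-\bi\lambda\sigma_t}\,d\sigma_t\wedge\beta=-\bi\lambda^{m/2-1}\int_{N(A)}e^{-\bi\lambda\sigma_t}\,d(f\chi_1\mathcal E\beta),
\end{equation}
which also has the required form.

In the convex case, call the number of factors $d\xi$ in a monomial its vertical degree. The Christoffel symbols of $G$ differ from those of $g_t$ by $O(\epsilon)$. By \eqref{eq_chart}, the form $D\eta$ of $G$ is therefore, modulo $\alpha$, the sum of $bG^*d\xi$ and $\epsilon$ times a form of vertical degree $0$. Hence, modulo $\alpha$,
\begin{displaymath}
\Phi^\epsilon\equiv\Phi^0+\epsilon\Psi_0+\sum_{e=1}^m\epsilon^e\Psi_e,
\end{displaymath}
where $\Psi_e$ is bounded in $C^\infty$ and has vertical degree $m-e$. The contributions of the $\Psi_e$ are as in \eqref{eq_representation}, because
\begin{displaymath}
\lambda^{m/2}\epsilon=\lambda^{m/2}\lambda^{-1}(\lambda\epsilon),\qquad\lambda^{m/2}\epsilon^e=\lambda^{(m-e)/2}\lambda^{-e/2}(\lambda\epsilon)^e.
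\end{displaymath}
The form $\Phi^0$ is a multiple of $\Phi_{n-m,0}$, so \eqref{eq_stokes} applies to it. By \eqref{eq_chart}, we may take $\beta$ of vertical degree $m-1$. Then $d(f\chi_1\mathcal E\beta)$ has only the vertical degrees $|J|=m$ and $|J|=m-1$. For both, $\lambda^{m/2-1}\leq\lambda^{|J|/2-1/2}$. This proves \eqref{eq_representation}.

\emph{Step 3: summation.} Put $B_l=\lambda^{-1/2}\sum_{I,J}\lambda^{d_J/2}M_\lambda^{IJ}$. By \eqref{eq_maximal} and \eqref{eq_representation},
\begin{displaymath}
\|B_l\|_{L^2(T')}\leq C2^{-l},\qquad|T_l(t,\epsilon)|\leq C(P,f)\,B_l(t).
\end{displaymath}
The function $B_l$ does not depend on $\epsilon$ or $P$, nor on $f$ once a compact set containing $\supp f$ is fixed. For almost every $t$ we have $\sum_lB_l(t)<\infty$. For such $t$, dominated convergence shows that $\sum_lT_l(t,\epsilon)\to\sum_lT_l(t,0)$ for all $P$ and $f$. The limit does not involve $P$. Thus $A$ is Wick regular for almost every $t$.

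Differentiating \eqref{eq_representation} in $t$ costs a factor $\lambda$. Hence $T_l(\cdot,0)$ has norm at most $C\lambda^{-1/2}$ in $L^2(T')$ and at most $C\lambda^{1/2}$ in $H^1(T')$. By interpolation, its $H^s$-norm is at most $C\lambda^{s-1/2}$ for $0\leq s\leq1$. The series therefore converges in $H^s(T')$ for $s<\frac12$, uniformly along a convergent sequence $A_i\to A$. Each single term converges in $C^\infty(T')$ as $i\to\infty$, by Section \ref{subsec_normal}. This proves the continuity statements.
\endproof

Let us compare with \cite{bfs}; this will not be used later. If $A$ is an LC-transversal polyhedron, then $\sigma$ has no critical point on any stratum of $N(A)$. Integration by parts along vector fields tangent to the strata shows that $T_l$ decays faster than any power of $\lambda$, uniformly in $\epsilon$. So $A$ is Wick regular. In the limit, the factor $\sigma^{-m/2}$ in Chern's forms becomes the distribution $(\sigma-\bi0)^{-m/2}$. Its real and imaginary parts are the homogeneous distributions by which these forms are extended across the light cone in \cite{bfs}.

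\section{Translation smooth valuations}

No metric appears in this section. For an open cube $U\subset\R^n$ with edges parallel to the axes, let $\K(U)$ be the set of convex bodies in $U$. A continuous valuation $\nu$ on $\K(U)$ is \emph{translation smooth} if $x\mapsto\nu(K+x)$ is smooth and all its derivatives at $x=0$ are continuous in $K$. These derivatives, written $\partial_u\nu$ and so on, are again translation smooth valuations. We put $\nu(\emptyset)=0$.

\subsection{Simple valuations}

A valuation is \emph{simple} if it vanishes on bodies of dimension less than $n$. We write $u(x)$ for the outer unit normal at a boundary point $x$, and integrate over boundaries with respect to surface area.

\begin{Theorem}[Klain \cite{klain}, Schneider \cite{schneider_simple}]\label{thm_klain_schneider}
A continuous, translation invariant, simple valuation is given on $n$-dimensional bodies by $c\vol(K)+\int_{\partial K}h(u(x))$, where $c$ is a constant and $h$ is an odd continuous function on the sphere.
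\end{Theorem}

Linear functions $h$ contribute nothing, so we may assume that $h$ vanishes at the standard basis vectors $e_1,\ldots,e_n$. Then $c$ and $h(u)$ can be read off from the values on $[-1,1]^n$ and on $[-1,1]^n\cap\{x\cdot u\leq0\}$. In particular they are unique, and bounded by a constant times the supremum of the valuation on subsets of this cube.

\begin{Proposition}\label{prop_simple}
Let $\nu$ be a simple, translation smooth valuation on $\K(U)$, and let $U'$ be a cube with closure in $U$. There are continuous functions $F(x)$ and $h(x,u)$, with $h$ odd in $u$ and $h(x,e_a)=0$ for all $a$, such that
\begin{displaymath}
\nu(K)=\int_KF+\int_{\partial K}h(x,u(x))
\end{displaymath}
for all $n$-dimensional $K\in\K(U')$.
\end{Proposition}

\proof
We first multiply continuous simple valuations by smooth functions. For a box $B\subset U$ and any convex body $K\subset\R^n$, the number $\nu(K\cap B)$ is continuous in $(K,B)$. Indeed, intersection is continuous where $K\cap B$ has interior points. Elsewhere, every limit of intersections has lower dimension, so that $\nu$ vanishes on it.

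For $a<y$ coordinatewise in $U$, put $D_K(y)=\nu(K\cap[a,y])$. The distribution
\begin{displaymath}
\nu_K=\partial_{y_1}\cdots\partial_{y_n}D_K
\end{displaymath}
does not depend on $a$, by additivity, and is therefore defined on $U$. It is supported in $K$ and has order at most $n$. Its total mass is $\nu(K)$ if $K\subset U$. For $\theta\in C^\infty_c(U)$, the formula $(\theta\nu)(K)=\langle\nu_K,\theta\rangle$ defines a continuous simple valuation on all of $\R^n$. If $\nu$ itself is defined on $\R^n$, then $\theta$ may be any smooth function. We have
\begin{equation}\label{eq_module}
(\theta\nu)_K=\theta\,\nu_K.
\end{equation}
To see this, note that $D_{K\cap[a,z]}(y)=D_K(\min(y,z))$. Both sides of \eqref{eq_module} are thus continuous linear expressions in the function $D_K$, for the uniform norm. They agree when $D_K$ is replaced by the distribution function of a smooth density, and $D_K$ is a uniform limit of such functions.

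Now fix $\theta\in C_c^\infty(U)$ with $\theta=1$ on $U'$. The valuation $\theta\nu$ is translation smooth, with $\partial_u(\theta\nu)=(\partial_u\theta)\nu+\theta\,\partial_u\nu$. It vanishes on bodies which miss $\supp\theta$. Therefore
\begin{displaymath}
\nu^\zeta(K)=\int_{\R^n}e^{\bi\zeta\cdot x}(\theta\nu)(K+x)\,dx
\end{displaymath}
is a continuous simple valuation which decreases rapidly in $\zeta$, uniformly for $K$ in bounded sets. It satisfies $\nu^\zeta(K+x)=e^{-\bi\zeta\cdot x}\nu^\zeta(K)$. Hence the product $\Psi^\zeta$ of $\nu^\zeta$ with the function $y\mapsto e^{\bi\zeta\cdot y}$ is translation invariant, and it still decreases rapidly.

Theorem \ref{thm_klain_schneider} represents $\Psi^\zeta$ by a constant $c^\zeta$ and a function $h^\zeta$ with $h^\zeta(\pm e_a)=0$. Both are continuous and rapidly decreasing in $\zeta$. Facets created by intersection with a box do not contribute to $\Psi^\zeta$. So $\Psi^\zeta_K$ is the measure with density $c^\zeta$ on $K$ and density $h^\zeta(u(x))$ on $\partial K$. By \eqref{eq_module},
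\begin{displaymath}
\nu^\zeta(K)=c^\zeta\int_Ke^{-\bi\zeta\cdot x}+\int_{\partial K}e^{-\bi\zeta\cdot x}h^\zeta(u(x)).
\end{displaymath}
For $K\subset U'$, Fourier inversion gives $\nu(K)=(2\pi)^{-n}\int\nu^\zeta(K)\,d\zeta$, and the claim follows.
\endproof

\subsection{Zonoids}

A centered zonoid $Z$ has support function $\int_{S^{n-1}}|v\cdot\xi|\,d\rho_Z(v)$ for a unique even measure $\rho_Z\geq0$. The map sending a density to this support function is the cosine transform. It is a topological automorphism of the space of even smooth functions on the sphere; see \cite[Section 3.5]{schneider_book}.

A \emph{$k$-density} is a continuous function $\kappa(v_1,\ldots,v_k)$ which depends only on $v_1\wedge\cdots\wedge v_k$ and is absolutely homogeneous of degree one in it. We put
\begin{displaymath}
\kappa[Z]=\int\kappa(v_1,\ldots,v_k)\,d\rho_Z(v_1)\cdots d\rho_Z(v_k).
\end{displaymath}
Call $\kappa$ \emph{additive} if $Z\mapsto\kappa[Z]$ satisfies \eqref{eq_valuation} whenever all four bodies are centered zonoids.

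\begin{Proposition}\label{prop_zonoids}
Let $0\in U$, and let $\nu$ be a translation smooth valuation on $\K(U)$ which vanishes on bodies of dimension less than $k$, where $k\geq1$. Suppose that $\kappa$ is a $k$-density with
\begin{displaymath}
\nu\Big(x+\sum_{i=1}^k[0,v_i]\Big)=\kappa(v_1,\ldots,v_k)+o\big(|v_1|\cdots|v_k|\big)\qquad\text{as }(x,v_1,\ldots,v_k)\to0.
\end{displaymath}
Then $\kappa$ is additive.
\end{Proposition}

\proof
Put $\Delta_v\nu(K)=\nu(K+[0,v])-\nu(K)$. We first show that
\begin{equation}\label{eq_differences}
|\Delta_{v_1}\cdots\Delta_{v_{k+1}}\nu(K)|\leq C|v_1|\cdots|v_{k+1}|
\end{equation}
for small $v_i$ and for $K$ in a small neighborhood of $0$.

Let $u$ be a unit vector and $H(s)=\Delta_{su}\nu(K)$. The body $K+[0,(s+t)u]$ is the union of $K+[0,su]$ and $K+su+[0,tu]$, whose intersection is $K+su$. Hence $H(s+t)-H(s)=\Delta_{tu}\nu(K+su)$. Integrating over $t\in[0,\delta]$, with $\delta$ small and fixed, gives
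\begin{displaymath}
\delta H(s)=\int_s^{s+\delta}H-\int_0^\delta\Delta_{tu}\nu(K+su)\,dt.
\end{displaymath}
The right hand side is continuously differentiable in $s$, and we obtain
\begin{displaymath}
\Delta_{su}\nu(K)=\int_0^s\nu^u(K+tu)\,dt,\qquad\nu^u:=\frac1\delta\Big(\Delta_{\delta u}\nu-\int_0^\delta\Delta_{tu}\partial_u\nu\,dt\Big).
\end{displaymath}
The valuation $\nu^u$ is translation smooth on a smaller cube, with bounds uniform in $u$. Iterating this formula proves \eqref{eq_differences}.

Let $Z=x+\sum_{i=1}^N[0,v_i]$ and $L=\sum|v_i|$, and write $\Delta_I=\prod_{i\in I}\Delta_{v_i}$. Apply the identity
\begin{displaymath}
\prod_{i=1}^N(1+\Delta_{v_i})=\sum_{|I|\leq k}\Delta_I+\sum_{|I|=k+1}\Delta_I\prod_{j<\min I}(1+\Delta_{v_j})
\end{displaymath}
to $\nu$ and evaluate at $\{x\}$. The terms with $|I|<k$ vanish. Those with $|I|=k$ are the values of $\nu$ on parallelepipeds. By \eqref{eq_differences},
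\begin{displaymath}
\nu(Z)=\sum_{i_1<\cdots<i_k}\kappa(v_{i_1},\ldots,v_{i_k})+o(L^k)\qquad\text{as }|x|+L\to0,
\end{displaymath}
uniformly in $N$. Approximating generating measures by discrete ones, we conclude that
\begin{displaymath}
\lim_{t\downarrow0}t^{-k}\nu(tZ)=\frac{2^k}{k!}\,\kappa[Z]
\end{displaymath}
for every centered zonoid $Z$. Since $\nu$ is a valuation, $\kappa$ is additive.
\endproof

\section{Invariant valuations on space forms}

In this section we prove Theorem \ref{mainthm_hadwiger}. Let $\phi$ be an invariant mean continuous valuation on $M$. By invariance,
\begin{displaymath}
\phi(K,\gamma^*Q_0):=\phi(\gamma K)
\end{displaymath}
is well defined. A surjective submersion preserves, in both directions, null sets, local integrability and convergence in $L^1_{\mathrm{loc}}$. We may therefore express mean continuity in terms of the functions $\phi(K,\cdot)$ on $\Q_K$.

Let $U$ be a cube in the affine chart and $\psi\in C_c^\infty(\Q_{\overline U})$. Then
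\begin{displaymath}
\phi_\psi(K)=\int\psi(Q)\,\phi(K,Q)\,dQ
\end{displaymath}
is a continuous valuation on $\K(U)$. It is translation smooth, because a translation of $K$ can be traded for a linear change of the variable $Q$, and hence be moved onto $\psi$.

\begin{Proposition}\label{prop_volume}
If $\phi$ is null on all bodies of dimension less than $n$, then $\phi$ is a multiple of the volume.
\end{Proposition}

\proof
We treat the curved case. In the flat case, omit the variables $c$ and $v$ below.

Write a form which is positive at the origin of the chart as
\begin{displaymath}
Q(x_0,x)=c(x_0+v\cdot x)^2+S(x),\qquad c>0,
\end{displaymath}
where $S$ has signature $(p,q)$. The metric $g_Q$ at the origin is $S/c$. For each test function $\psi$ on this set of forms, $\phi_\psi$ is simple on a small cube around $0$. Let $F_\psi,h_\psi$ be given by Proposition \ref{prop_simple}. If $K$ is $n$-dimensional and $K_t\to K$, then
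\begin{displaymath}
\lim_{t\downarrow0}t^{1-n}\phi_\psi(tK_t)=\int_{\partial K}h_\psi(0,u(x))=:L_K(\psi).
\end{displaymath}
As a pointwise limit of distributions, $L_K$ is a distribution in $Q$.

The projective maps $\gamma_w(x)=x/(1+w\cdot x)$ act on forms by translating $v$, and $t^{-1}\gamma_w(tK)\to K$. Hence $L_K$ is invariant under all translations of $v$. It is then also invariant under $v\mapsto-v$, which is the action of $x\mapsto-x$ on forms. This means that $L_{-K}=L_K$. On the other hand $h_\psi$ is odd, so $L_{-K}=-L_K$. Thus $L_K=0$ for all $K$, and $h_\psi(0,\cdot)=0$ by our normalization. The same argument applies at every point, so $h_\psi=0$.

Now $\psi\mapsto F_\psi(0)=\lim_{t\downarrow0}\phi_\psi(tK)/\vol(tK)$ is a generalized function of $Q$. Under the stabilizer of the origin in $\Gamma$, it transforms like the volume density $|\det(S/c)|^{1/2}$. This stabilizer acts transitively on the forms in question, so the quotient of the two is a constant $C$. Translations show that the constant is the same at every point.

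Consequently $(\phi-C\vol)_\psi$ vanishes on all sufficiently small bodies near any point at which the forms in $\supp\psi$ are positive. Given $K$ and $\psi\in C_c^\infty(\Q_K)$, cut $K$ by hyperplanes into small pieces. We obtain $(\phi-C\vol)_\psi(K)=0$, so $\phi-C\vol$ is null on $K$.
\endproof

Let $g$ be a quadratic form of signature $(p,q)$ on $\R^n$. The negative index $r$ of a non-degenerate $k$-plane can be any integer with
\begin{equation}\label{eq_range}
\max(0,k-p)\leq r\leq\min(k,q).
\end{equation}
Given constants $c_r$, define a $k$-density by
\begin{equation}\label{eq_klain}
\kappa_g(v_1,\ldots,v_k)=c_r\,|\det g(v_i,v_j)|^{1/2}
\end{equation}
if the $v_i$ span a non-degenerate $k$-plane of negative index $r$, and by zero otherwise. It is jointly continuous in $g$ and the $v_i$.

For Klain functions of generalized valuations, the next lemma follows from \cite[Theorem 3]{bernig_faifman}, whose proof also rests on the case of $\R^{2,2}$. We need it under the weaker assumption of additivity on zonoids.

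\begin{Lemma}\label{lemma_relation}
Suppose that $\kappa_g$ is additive, that $r-2$ and $r$ satisfy \eqref{eq_range}, and that $c_{r-2}=c_{r-1}=0$. Then $c_r=0$.
\end{Lemma}

\proof
By \eqref{eq_range}, there are a subspace $\R^{2,2}$ and $g$-orthonormal vectors $w_1,\ldots,w_{k-2}$ orthogonal to it, exactly $r-2$ of which are negative. For a centered zonoid $Z\subset\R^{2,2}$, the number $\kappa_g[Z+\sum s_j[-w_j,w_j]]$ is a polynomial in the $s_j\geq0$. The coefficient of $s_1\cdots s_{k-2}$ is a positive multiple of $c_r\kappa'[Z]$. Here $\kappa'$ is the $2$-density which is the area on negative definite planes, and zero on all other planes. It therefore suffices to show that $\kappa'$ is not additive.

Suppose that it is. Write $x=(x',x'')\in\R^2\times\R^2$. Linear maps preserve additivity, so the density $\kappa'_s$ of the form $-|x'|^2+s^{-2}|x''|^2$ is additive for each $s>0$.

Let $f_1,f_2\geq0$ be even smooth functions on $S^3$ with disjoint supports, and let $\rho_1,\rho_2$ be their inverse cosine transforms. For small $\epsilon>0$, the functions $1+\epsilon f_1$ and $1+\epsilon f_2$, their minimum $1$ and their maximum $1+\epsilon f_1+\epsilon f_2$ are support functions of zonoids. The last two zonoids are the intersection and the union of the first two. (This is the locality argument of Goodey and Weil \cite{goodey_weil}.) Additivity and the Blaschke-Petkantschin formula give
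\begin{displaymath}
0=\iint\kappa_s'(v,w)\rho_1(v)\rho_2(w)=C\int_{\Gr_2(\R^4)}\kappa'_s(E)\iint_{(S^3\cap E)^2}|v\wedge w|^3\rho_1(v)\rho_2(w)\ dE,
\end{displaymath}
where $\kappa'_s(E)$ is the value on a Euclidean orthonormal basis of $E$. This function of $E$ is non-negative and not zero. Its support shrinks to $E_0=\R^2\times\{0\}$ as $s\to0$. Hence the inner integral vanishes for $E=E_0$. If $f_1$ and $f_2$ depend only on $|\xi''|^2$, then $\rho_1$ and $\rho_2$ are constant on $S^3\cap E_0$, and we get
\begin{equation}\label{eq_product_zero}
\rho_1(e_1)\rho_2(e_1)=0.
\end{equation}

For $F\in C^\infty[0,1]$, let $\ell(F)$ be the value at $e_1$ of the inverse cosine transform of $F(|\xi''|^2)$. This is a distribution supported in $[0,1]$. By \eqref{eq_product_zero}, its support is contained in a single point $y_0$.

Now take $F_s(y)=(1+(s-1)y)^{1/2}$ with $s>0$. It corresponds to the image of the unit ball under $A=\mathrm{diag}(1,1,\sqrt s,\sqrt s)$. By a change of variables, the generating density of this ellipsoid is $c\,(\det A)^{-1}|A^{-1}v|^{-5}$, with $c>0$. Hence, for some constants $a_j$ and all $s>0$,
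\begin{displaymath}
\frac cs=\ell(F_s)=\sum_{j=0}^Ja_j(s-1)^j\big(1+(s-1)y_0\big)^{\frac12-j}.
\end{displaymath}
If $y_0=0$, the right hand side is a polynomial. If $y_0>0$, the equation makes $(1+(s-1)y_0)^{1/2}$ a rational function of $s$. Both are impossible.
\endproof

\proof[Proof of Theorem \ref{mainthm_hadwiger}]
Wick regularity and the limits $\mu_k$ are preserved by isometries. The expression \eqref{eq_definition} is a valuation on convex bodies. By Theorem \ref{mainthm_existence}, the $\mu_k$ and $\bar\mu_k$ are thus invariant mean continuous valuations.

By Proposition \ref{prop_complex}, $\mu_k$ vanishes on bodies of dimension less than $k$. In almost every position of a $k$-dimensional body, it equals $\bi^r$ times the $k$-dimensional volume, where $r$ is the negative index of the induced metric. The range \eqref{eq_range} contains at least two integers if $pq>0$ and $0<k<n$, and exactly one otherwise. It follows that the listed valuations are linearly independent.

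Let $\phi$ be an invariant mean continuous valuation. It is constant on points, so after subtracting a multiple of $\mu_0$ it is null on points. Suppose that $\phi$ is null on all bodies of dimension less than $k$, where $1\leq k\leq n$. We will subtract a combination of the listed valuations of degree $k$ and make it null in dimension $k$. By induction, this completes the proof.

Let $E$ be a non-degenerate linear subspace which cuts out a $k$-dimensional space form $M'\subset M$, of negative index $r$. By Witt's theorem, the restriction of $\phi$ to $M'$ is invariant, and for $K\subset E$ the value $\phi(K,Q)$ depends only on $Q|_E$. The map $Q\mapsto Q|_E$ is a submersion. Hence this restriction is a mean continuous valuation on $M'$, null on bodies of dimension less than $k$. By Proposition \ref{prop_volume}, it is $c_r$ times the volume. The constant depends only on $r$, again by Witt's theorem.

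The sequences $\bi^r$ and $(-\bi)^r$ are linearly independent on any two consecutive integers. Subtracting a combination of $\mu_k$ and $\bar\mu_k$, we may therefore assume that $c_r=0$ for the two smallest $r$ in \eqref{eq_range}. If there is only one such $r$, a multiple of $\mu_k$ suffices to make $c_r=0$, and we are done.

Let $\psi$ be a test function on $\Q_{\{0\}}$. Near the origin, $\phi_\psi$ vanishes in dimension less than $k$. With the notation \eqref{eq_klain},
\begin{displaymath}
\phi_\psi\Big(x+\sum_{i=1}^k[0,v_i]\Big)=\int\psi(Q)\int_{[0,1]^k}\kappa_{g_Q(x+\sum s_iv_i)}(v_1,\ldots,v_k)\,ds\,dQ.
\end{displaymath}
By Proposition \ref{prop_zonoids}, the density $\int\psi(Q)\kappa_{g_Q(0)}\,dQ$ is additive. Letting $\psi$ tend to a Dirac mass, we see that $\kappa_g$ is additive for each form $g$ of signature $(p,q)$. Lemma \ref{lemma_relation} and induction on $r$ now give $c_r=0$ for all $r$. Almost every position of a $k$-dimensional body is non-degenerate, so $\phi$ is null in dimension $k$.
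\endproof

\end{document}
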